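\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\spin}{sp}

\begin{document}

\title[The dual canonical basis at level one]
{Symmetric functions and the dual canonical basis of $U_q(\widehat{sl}_2)$ at level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

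\begin{abstract}
We give an explicit formula for every element of the dual canonical basis of the basic representation of $U_q(\widehat{sl}_2)$ and of its Fock space. The main term is a product of creation operators read off from the parities of a partition. The other terms are indexed by graphs. At $q=1$ we obtain all irreducible characters of the complex $q$-Schur algebras and Hecke algebras of type $A$ with parameter $-1$. We also write down the homomorphism from the fermionic Fock space to the Frenkel--Jing vertex representation.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The level one modules of $U_q(\widehat{sl}_2)$ have two realizations by symmetric functions. In the homogeneous one, due to Frenkel and Jing \cite{FJ}, the generators act by vertex operators. Beck, Frenkel and Jing \cite{BFJ} took up the problem of describing the canonical and dual canonical bases of these modules explicitly, and compared them with Macdonald polynomials. With this problem in view Jing \cite{J2} computed the action of the divided powers on Schur functions. He asked how his formulas are related to the second, fermionic, realization.

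The fermionic realization \cite{H, MM, KMS} ties the problem to representations at roots of unity. Ariki \cite{A} and Varagnolo and Vasserot \cite{VV} proved conjectures of \cite{LLT1, LT1}, according to which the dual canonical basis at $q=1$ gives the irreducible characters of the Hecke algebras $H_n(-1)$ and of the corresponding $q$-Schur algebras. The basis can be computed by a recursion over partitions, or from affine Kazhdan--Lusztig polynomials. Closed formulas have been known only for special families. James and Mathas \cite{JM} treated partitions with at most four parts and blocks with a very large $2$-core. The canonical basis of such blocks was found by Leclerc and Miyachi \cite{LM} and by Chuang and Tan \cite{CT}.

Our main result is a formula for the whole dual canonical basis $\{G(\nu)\}$. We describe it here at $q=1$. By the tensor product theorem it is enough to treat $\nu=\la'$, where $\la=(\la_1>\dots>\la_r>0)$ is strict. For $\alpha\in\Z^r$ let
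\[
\tQ_\alpha=\prod_{a<b}\frac{1-R_{ab}}{1+R_{ab}}\,e_{\alpha_1}\cdots e_{\alpha_r},
\]
where the $R_{ab}$ are raising operators. These are the functions of Pragacz and Ratajski \cite{PR}, created by a form of the Hall--Littlewood vertex operator \cite{J1} at $t=-1$. For $k\in\Z^r$ and a symmetric function $\sigma$ with $\sigma(x_1,\dots,x_r)=\sum\sigma_\gamma x^\gamma$, put
\begin{equation}\label{E:classical}
\Phi(z^k)\sigma=\sum_\gamma\sigma_\gamma\,\tQ_{k+\gamma}\qquad(q=1).
\end{equation}
Call $a<r$ an \emph{odd gap} of $\la$ if $\la_a-\la_{a+1}$ is odd. Define a vector $k(\la)\in\Z^r$ and a strict partition $\la^\flat$ by
\begin{equation}\label{E:flat}
k(\la)_a=\la_a-\#\{\text{odd gaps }b<a\},\qquad
\la^\flat=\{r-a: a\text{ an odd gap}\}.
\end{equation}
Since $\la^\flat$ has fewer parts than $\la$, iteration ends with the empty partition. We prove that
\begin{equation}\label{E:intro}
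G(\la')=\Phi(z^{k(\la)})\,\Phi(z^{k(\la^\flat)})\,\Phi(z^{k(\la^{\flat\flat})})\cdots1+\text{corrections},
\end{equation}
and we determine the corrections, for every $\la$ and for generic $q$ (Theorem \ref{T:main}). They are products of the same kind, indexed by graphs. The coefficient of a graph is given by an elementary recursion on its induced subgraphs, and it vanishes unless the graph is dense. There are no corrections if $\la$ has at most three odd gaps. For instance, if all parts of $\la$ have the same parity, then $\tQ_\la$ is an irreducible character. The dimension of the simple $H_n(-1)$-module $D^\la$ is then the number of standard shifted tableaux of shape $\la$.

Our second result answers Jing's question. Theorem \ref{T:boson} gives the homomorphism from the Fock space to the homogeneous realization, and so carries \eqref{E:intro} to the Schur basis of \cite{J2}. The formulas contain signs, and they do not decide the positivity conjecture of \cite{BFJ}. The canonical basis itself is obtained from them only by inverting a unitriangular matrix.

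The operator $\Phi$ was suggested by the generic decomposition patterns of Lusztig \cite{L} and Kato \cite{K}. We study it by shifting contours, as in the Plancherel theory of Hecke algebras \cite{HO}. The recursion on graphs is of the type considered by Stanley \cite{S}. The symmetrization formulas in the last section are of the kind found by Ginzburg and Vasserot \cite{GV}.

In Section \ref{S:wedge} we represent the Fock space by rational functions. In Section \ref{S:wick} we define $\Phi$ and prove a Wick formula for it. Section \ref{S:basis} contains the main theorem, and Section \ref{S:boson} treats the homogeneous picture.

\section{Schur functions and $q$-wedges}\label{S:wedge}

We use the notation of \cite{M}. Let $K=\mathbb Q(q)$ and $[2]=q+q^{-1}$. The Fock space $\F$ is the ring of symmetric functions over $\Z[q,q^{-1}]$, and $\mathcal L=\bigoplus\Z[q]s_\nu$. For variables $z_1,\dots,z_r$ put $Z_a=z_a^2$ and
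\[
\bz=z_1\cdots z_r,\qquad \Delta=\prod_{a<b}(Z_b-Z_a),\qquad \Delta_q=\prod_{a<b}(Z_b-q^2Z_a).
\]
Let $\delta=(r-1,\dots,1,0)$. In $\mathfrak S_r$ let $\tau_a=(a,a+1)$, and let $w_0$ be the longest element.

The field $K(z)$ has the basis $z_I=\prod_{a\in I}z_a$ over $K(Z)$. The $z_I$ with $|I|=b$ span the elements of \emph{type} $b$. The coefficient of $z_\emptyset$ is the \emph{even part}. We write $\langle g,h\rangle$ for the even part of $g(z)h(z^{-1})$.

Given $a$, write $h=h^++h^-$, where $h^\pm$ is multiplied by $\pm1$ when $z_a$ and $z_{a+1}$ both change sign. Define
\[
S_ah=\tau_ah^++\frac{z_a+qz_{a+1}}{qz_a+z_{a+1}}\,\tau_ah^-.
\]
This operator preserves types and commutes with $\bz$. It satisfies $S_a(gh)=\tau_a(g)S_ah$ for $g\in K(Z)$. Since $z\mapsto z^{-1}$ inverts the fraction,
\begin{equation}\label{E:unitary}
\langle S_ag,S_ah\rangle=\tau_a\langle g,h\rangle .
\end{equation}
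We call $h$ \emph{invariant} if it is fixed by all $S_a$. Define $K(Z)$-linear operators $\xi_0,\xi_1$ by
\[
\xi_iz^\alpha=\sum_{a:\ \alpha_a\equiv i\ (2)}q^{\sum_{b<a}(-1)^{\alpha_b-i}}\,z_az^\alpha .
\]

\begin{lemma}\label{L:action}
The $S_a$ commute with $\xi_0,\xi_1$ and define an action $w\mapsto S_w$ of $\mathfrak S_r$. The invariants span $K(z)$ over $K(Z)$.
\end{lemma}

\begin{proof}
The commutation reduces to $r=2$. There the invariants $1$, $z_1z_2$, $z_1+qz_2$, $(z_2+qz_1)^{-1}$ form a basis. The operator $\xi_0$ sends them to $z_1+qz_2$, $0$, $[2]z_1z_2$, $0$, and $\xi_1$ sends them to $0$, $z_1z_2(z_1+qz_2)$, $Z_1+Z_2$, $q^{-1}$. All these are invariant, which proves the commutation.

For general $r$ the vectors $(\xi_0+\xi_1)^j1$, $0\le j<2^r$, are therefore invariant. They form a basis, because at $q=1$ they are the powers of the primitive element $z_1+\dots+z_r$. In this basis $S_a$ acts by $\tau_a$ on the coordinates.
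\end{proof}

Let $\bigwedge^r$ be the quotient of $\Z[q^{\pm1}][z_1^{\pm1},\dots,z_r^{\pm1}]$ by the span of the Laurent polynomials fixed by some $S_a$. This is the wedge space of \cite{KMS}, with $z^\alpha=u_{\alpha_r}\wedge\dots\wedge u_{\alpha_1}$. The $z^\alpha$ with $\alpha$ strictly increasing form a basis, and so do those with $\alpha$ strictly decreasing. Define $\pr_r:\F\to\bigwedge^r$ by $s_\nu\mapsto z^{w_0(\nu+\delta)}$ if $l(\nu)\le r$, and $s_\nu\mapsto0$ otherwise.

We recall four facts from \cite{KMS, LLT2, LT1} and \cite[\S\S6--7]{LT2}. The parameter $q$ of the last three papers is our $q^{-1}$.

\smallskip
(F1) The algebra $U_q(\widehat{sl}_2)$ acts on $\F$. Let $m(\nu)$ be the number of nodes of even content minus the number of odd content, and put $N_0=1-2m(\nu)$, $N_1=2m(\nu)$. The Chevalley generators $f_0,f_1$ satisfy
\[
\pr_r(f_js_\nu)=q^{1+i-N_j}\,\xi_i\pr_r(s_\nu),\qquad i\in\{0,1\},\quad i\equiv j+r-1 .
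\]

(F2) Write $\mu\to_k\la$ if, for large $r$, the vector $\la+\delta$ is obtained by adding $2$ to $k$ entries of $\mu+\delta$ and sorting. Let $\spin(\la/\mu)$ be the number of inversions removed by the sorting. Define $E(u)=\sum(-u)^kE_k$ and $\Gamma(y)$ by
\[
E_ks_\mu=\sum_{\mu\to_k\la}(-q)^{\spin(\la/\mu)}s_\la,\qquad
\Gamma(y)s_{\la'}=\sum_k\sum_{\mu\to_k\la}(-y)^k(-q)^{-\spin(\la/\mu)}s_{\mu'} .
\]
In terms of the Heisenberg generators, with $[B_k,B_{-k}]=k(1+q^{2k})$, these are $\exp(-\sum B_{-k}u^k/k)$ and $\exp(\sum B_k(y/q)^k/k)$. They commute with $f_0,f_1$ and preserve $m(\nu)$. Moreover
\begin{align}
\pr_rE(u)&=\prod_a(1-uZ_a)\,\pr_r,\label{E:prE}\\
\Gamma(y)E(u)&=(1-quy)(1-q^{-1}uy)\,E(u)\Gamma(y).\label{E:heis}
\end{align}
The space $\F\otimes K$ is generated from $1$ by the $f_j$ and the $E_k$. Its quotient by the images of the $E_k$, $k>0$, is the basic module $V(\Lambda_0)$.

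(F3) There is an involution $\sigma\mapsto\overline\sigma$ of $\F$, with $\overline q=q^{-1}$, which fixes $1$ and commutes with the $f_j$ and the $E_k$. It preserves $\ker\pr_r$, and for $l(\nu)\le r$ we have in $\bigwedge^r$
\begin{equation}\label{E:bar}
z^{\nu+\delta}=(-1)^{\binom r2}q^{\omega}\pr_r(\overline{s_\nu}).
\end{equation}
Here $\omega=b(r-b)$, where $b$ is the type of $z^{\nu+\delta}$. If $\overline{s_\mu}=\sum a_{\la\mu}s_\la$, then $a_{\la\mu}=a_{\mu'\la'}$.

(F4) There is a unique bar-invariant $G(\nu)\in s_\nu+q\mathcal L$. These elements form the \emph{dual canonical basis}: the coefficients of $s_{\mu'}$ in $G(\la')$ form the inverse of the matrix of $q$-decomposition numbers. The $G(\la')$ with $\la$ strict project to the dual canonical basis of $V(\Lambda_0)$. Every partition is uniquely $\la'+2\mu$ with $\la$ strict, and
\begin{equation}\label{E:steinberg}
G(\la'+2\mu)=\det(E_{\mu'_a-a+b})\,G(\la').
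\end{equation}

\smallskip
By \eqref{E:heis} and the generation statement in (F2), $\Gamma(y)$ also commutes with the bar involution.

The antisymmetrizer $B=\sum_w\sgn(w)S_w$ is well defined on $\bigwedge^r$. To $\sigma\in\F$ we attach the invariant rational function
\[
\beta_r(\sigma)=B(\pr_r\sigma)/\Delta .
\]
For example $\beta_2(1)=(z_2+qz_1)^{-1}$, and $\beta_0(\sigma)$ is the constant term of $\sigma$. Let $\Inv(w)$ be the set of pairs $a<b$ with $w^{-1}a>w^{-1}b$.

\begin{lemma}\label{L:poles}
$S_wz^\alpha$ is a sum of terms $z^{w\alpha}\prod_{(a,b)\in\Inv(w)}c_{ab}(z_a/z_b)$, where each $c_{ab}(x)$ is one of
\[
1,\qquad \frac{q(1-x^2)}{1-q^2x^2},\qquad\frac{(1-q^2)x}{1-q^2x^2}.
\]
Moreover $\Delta_q\beta_r(s_\nu)\in\Z[q][z_1,\dots,z_r]$.
\end{lemma}

\begin{proof}
The two fractions are the even and odd parts of $(x+q)/(qx+1)$, so the first claim follows from a reduced word for $w$. It shows that $\Delta_qB(\pr_rs_\nu)$ is a polynomial over $\Z[q]$. On $z_2=\pm z_1$ we have $S_1h=h$, so $B(\pr_rs_\nu)$ vanishes on $Z_1=Z_2$. Applying the $S_w$ we see that it vanishes on every $Z_a=Z_b$.
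\end{proof}

We write $\CT$ for the constant term of the expansion in the region $|z_1|\ll\dots\ll|z_r|$. Define $\pi:\bigwedge^r\to\F$ on the strictly decreasing basis by $\pi(z^{\la+\delta})=s_{\la'}$ if $\la_r\ge0$, and by $0$ if $\la_r<0$. Thus $\pr_r$ reads a partition by rows and $\pi$ builds one by columns.

\begin{lemma}\label{L:pi}
For a Laurent polynomial $h$ we have
\begin{equation}\label{E:pi}
\pi(h)=\sum_{l(\la)\le r}\CT\langle h,B(z^{\la+\delta})\rangle\,s_{\la'},\qquad
\Gamma(y)\pi(h)=\pi\Bigl(h\prod_a(1-y/Z_a)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The poles of $\langle h,Bz^\alpha\rangle$ in the torus lie on $Z_a=q^2Z_b$ with $a<b$. If $S_ah=h$, this function is antisymmetric under $\tau_a$ by \eqref{E:unitary}. It then has no pole on $Z_a=q^2Z_{a+1}$. Hence its expansion is antisymmetric too, and the constant term is zero.

It remains to take $h=z^\eta$ with $\eta$ and $\alpha$ strictly decreasing. By Lemma \ref{L:poles}, $w$ contributes only if $w\alpha=\eta+\gamma$, where $\gamma$ is a nonnegative combination of the positive roots indexed by $\Inv(w)$. The sum of these roots is $v=\delta-w\delta$. For $w\ne1$ we have $(v,\eta)>0$, $(v,\gamma)\ge0$ and $(v,w\alpha)<0$. So only $w=1$ contributes, which proves the first formula.

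For the second, subtract $2$ from some entries of a strictly decreasing vector. The result is sorted by exchanging adjacent entries $(j,j+1)$, and each exchange gives a factor $-q^{-1}$. Repeated entries give zero. This is the rule defining $\Gamma(y)$.
\end{proof}

The first formula extends $\pi$ to homogeneous rational functions with denominator $\Delta_q$. It amounts to expanding them in the $z_a/z_b$, $a<b$, and applying $\pi$ termwise. Only finitely many terms survive, and the second formula remains true.

Now let $r\ge2$ and take $h^\pm$ with respect to $a=1$. For $h$ regular along $Z_1=q^2Z_2$ put
\[
\rho(h)=\bigl[(z_2+qz_1)h^-\bigr]_{z_1=-qz_2}.
\]
This is a function of $y=-z_1z_2$ and $z_3,\dots,z_r$. If $S_1h=h$, then $(z_2+qz_1)h^-$ is symmetric in $z_1,z_2$, so we may equally substitute $z_2=-qz_1$.

\begin{proposition}\label{P:contract}
For $\sigma\in\F$ we have
\[
\rho\beta_r(\sigma)=\prod_{c\ge3}(Z_c-qy)^{-1}\cdot\beta_{r-2}(\Gamma(y)\sigma)(z_3,\dots,z_r).
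\]
\end{proposition}

\begin{proof}
The substitution gives $Z_1=qy$ and $Z_2=y/q$. By \eqref{E:prE} and \eqref{E:heis}, the identity for $\sigma$ implies the identity for $E(u)\sigma$.

Next, $\rho\xi_i=\xi_i\rho$. Indeed, the terms $a=1,2$ of $\xi_i$ send $h^+$ to a multiple of $z_1+qz_2$, and on $h^-$ the first two variables contribute $q^0$ to the terms $a\ge3$. The scalars in (F1) are the same for $r$ and $r-2$. So the identity for $\sigma$ of fixed weight implies the identity for $f_j\sigma$. By (F2) it remains to treat $\sigma=1$.

Let $\mathcal N_r$ be the space of polynomials $P$ such that $P/\Delta_q$ is invariant. This means that for each $a$ the quotients $P^+/(Z_{a+1}-q^2Z_a)$ and $P^-/(z_{a+1}-qz_a)$ are symmetric in $z_a,z_{a+1}$. They are then polynomials. We draw two conclusions.

First, for the lexicographic order with $z_r>\dots>z_1$, the leading monomial of $P$ has strictly increasing exponents. So $\mathcal N_r$ vanishes in degrees below $\binom r2$. In that degree it is spanned by $P_r=\Delta_q\beta_r(1)$, whose leading term is $z^{w_0\delta}$ by Lemma \ref{L:poles}.

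Second, $P=0$ where $z_{a+1}=qz_a$, and $P=P^-$ where $z_{a+1}=-qz_a$. Hence
\begin{equation}\label{E:wheel}
\begin{gathered}
P(t,-qt,-q^2t,\dots)=0,\\
P(t,-qt,q^2t,\dots)=-P(-t,qt,q^2t,\dots)=0 .
\end{gathered}
\end{equation}

Let $P'$ be the polynomial $P_r^-/(z_2-qz_1)$ evaluated at $z_2=-qz_1$. Then
\[
\rho\beta_r(1)=\frac{P'}{\Delta_q(z_3,\dots,z_r)\prod_{c\ge3}(Z_c-qy)(Z_c-q^3y)} .
\]
By \eqref{E:wheel} there is no pole on $Z_3=q^3y$. The function is invariant in $z_3,\dots,z_r$, so there is none on any $Z_c=q^3y$. Thus $P'/\prod_c(Z_c-q^3y)$ lies in $\mathcal N_{r-2}[y]$. It is homogeneous of degree $\binom{r-2}2$, with $\deg y=2$, so it is a constant multiple of $P_{r-2}$. The coefficient of $z_3^2\cdots z_r^{r-1}$ in $P_r$ is $z_2-qz_1$, so the constant is $1$.
\end{proof}

\section{Creation operators and a Wick formula}\label{S:wick}

Call $k\in\Z^r$ \emph{pure} if $k_a=2\kappa_a+\ep$ for all $a$, with a common $\ep\in\{0,1\}$.

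\begin{definition}
For pure $k$ define an operator on $\F$ by
\[
\Phi(z^k)\sigma=\pi\bigl(z^k\,\bz^{r-1}\beta_r(\sigma)\bigr).
\]
\end{definition}

At $q=1$ we have $\beta_r(\sigma)=\sigma(z)/\prod_{a<b}(z_a+z_b)$ and $\pi(z^{\alpha+\delta})=\prod(1-R_{ab})e_\alpha$. This gives \eqref{E:classical}. For $r=0$ the operator is the projection on the constants.

Consider the formal sum
\[
F_r(\sigma)=\sum_{l(\la)\le r}\bigl\langle\bz^{r-1+\ep}\beta_r(\sigma),B(z^{\la+\delta})\bigr\rangle\,s_{\la'} .
\]
Its coefficients are antisymmetric functions of $Z$. They have at most simple poles on $Z_a=q^2Z_b$, $a\ne b$, and no other poles in the torus. By Lemma \ref{L:pi},
\[
\Phi(z^k)\sigma=\CT Z^\kappa F_r(\sigma).
\]
We define $A(z^k)\sigma$ to be the integral of the same function over the torus $|Z_a|=1$, for $0<|q|<1$. Equivalently, we expand in powers of $q$ before taking the constant term. In both cases only one degree $|\la|$ contributes when $\sigma$ is homogeneous. We extend $\Phi$ and $A$ linearly to combinations $W$ of pure monomials. From \eqref{E:prE} and \eqref{E:pi} we get
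\begin{equation}\label{E:absorb}
A(W)E(u)=A\Bigl(W\prod_a(1-uZ_a)\Bigr),\qquad
\Gamma(y)\Phi(W)=\Phi\Bigl(W\prod_a(1-y/Z_a)\Bigr).
\end{equation}

We shall see that $\Phi$ respects the bar involution, that $A$ respects the lattice $\mathcal L$, and that the two differ by explicit residues.

\begin{proposition}\label{P:bar}
$\Phi(z^k)$ commutes with the bar involution.
\end{proposition}

\begin{proof}
Let the bar act on $K(z)$ through $q$ alone. Then $\overline{S_ah}=w_0S_{r-a}w_0\overline h$. So \eqref{E:bar} gives, on each type,
\[
\overline{B\pr_r\sigma}=(-1)^{\binom r2}q^\omega\,w_0B\pr_r\overline\sigma .
\]
Define a bilinear form, type by type, by
\[
[\sigma,\sigma']=(-1)^{\binom r2}q^\omega\langle\bz^{r-1+\ep}B\pr_r\sigma,B\pr_r\sigma'\rangle .
\]
It vanishes unless both arguments have the same $\omega$, and its values are symmetric in $Z$. Hence $\overline{[\sigma,\sigma']}=[\overline\sigma,\overline{\sigma'}]$. By \eqref{E:bar} we have $\Delta F_r(\sigma)=\sum_\la[\sigma,\overline{s_\la}]s_{\la'}$, where $\la$ may run over all partitions. Therefore
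\[
\overline{\Delta F_r(\sigma)}=\sum_{\la,\mu}[\overline\sigma,s_\la]\,a_{\mu'\la'}s_{\mu'}
=\sum_{\mu}[\overline\sigma,\overline{s_\mu}]\,s_{\mu'}=\Delta F_r(\overline\sigma).
\]
Finally, $\CT$ commutes with $q\mapsto q^{-1}$.
\end{proof}

A \emph{matching} $M$ is a set of disjoint pairs $p=\{a<b\}$ in $\{1,\dots,r\}$. Put
\[
d_p=(k_a-k_b)/2,\qquad c_p=(k_a+k_b)/2,\qquad d(M)=\sum_{p\in M}d_p .
\]
Consider the permutation which lists the pairs first, each in increasing order, and then the unmatched indices in increasing order. Let $\sgn(M)$ be its sign multiplied by $(-1)^{\ep|M|}$. Let $z^{k\setminus M}$ be the part of $z^k$ in the unmatched variables.

\begin{theorem}\label{T:wick}
With one variable $y_p$ for each pair, we have
\[
\Phi(z^k)=\sum_M\sgn(M)\,q^{d(M)}\CT_y\Bigl[\prod_{p\in M}y_p^{c_p}E(y_p^{-1})\cdot A(z^{k\setminus M})\cdot\prod_{p\in M}\Gamma(y_p)\Bigr].
\]
\end{theorem}

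\begin{proof}
Put $\Res F=-[(1-q^2Z_2/Z_1)F]_{Z_1=qy,\,Z_2=y/q}$. We claim that
\begin{equation}\label{E:res}
\Res F_r(\sigma)=(-y)^\ep E(y^{-1})F_{r-2}(\Gamma(y)\sigma).
\end{equation}
By \eqref{E:bar}, the coefficient of $s_{\la'}$ in $F_r(\sigma)$ is the even part of
\begin{equation}\label{E:coef}
q^\omega\,\Delta\,\bz^{\ep-r+1}\,\beta_r(\sigma)(z)\,\beta_r(\overline{s_\la})(z^{-1}).
\end{equation}
The parts $\beta_r^+$ are symmetric in $z_1,z_2$, so they have no pole on $Z_1=q^{\pm2}Z_2$. Only the product of the parts $\beta_r^-$ matters. Write these as $g/(z_2+qz_1)$ and $g'/(z_2+qz_1)$. Their product in \eqref{E:coef} is
\[
\frac{z_1z_2}{(z_2+qz_1)(z_1+qz_2)}\,g(z)g'(z^{-1}).
\]
So $\Res$ replaces this fraction by $-1/(1-q^2)$, puts $z_1=-qz_2$, and takes the even part in the other variables.

Apply Proposition \ref{P:contract} to $g$, and to $g'$ with $y^{-1}$ in place of $y$. Since $\Gamma$ commutes with the bar involution, (F2) gives
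\[
\Gamma(y^{-1})\overline{s_\la}=\sum_\mu E_{\la'\mu'}\,\overline{s_\mu},
\]
where $E_{\la'\mu'}$ is the coefficient of $s_{\la'}$ in $E(y^{-1})s_{\mu'}$. On passing from $\la$ in $r$ variables to $\mu$ in $r-2$ variables the type drops by $1$, so $\omega$ drops by $r-1$. The remaining factors are
\[
-\frac{Z_2-Z_1}{1-q^2}=-\frac yq,\qquad (z_1z_2)^{\ep-r+1}=(-y)^{\ep-r+1},
\]
and, for each $c\ge3$,
\[
\frac{(Z_c-qy)(Z_c-y/q)}{(Z_c-qy)(Z_c^{-1}-q/y)}=-\frac yq\,Z_c .
\]
Their product with $q^{r-1}$ is $(-y)^\ep Z_3\cdots Z_r$. The monomial $Z_3\cdots Z_r$ changes the exponent $\ep-r+1$ into $\ep-(r-2)+1$. Comparing with \eqref{E:coef} for $r-2$ we obtain \eqref{E:res}.

Let $I_a(\kappa,F)$ be the integral of $Z^\kappa F$ over the torus
\[
|Z_1|\ll\dots\ll|Z_a|\ll|Z_{a+1}|=\dots=|Z_r|=1 .
\]
Then $I_r$ gives $\Phi$ and $I_0$ gives $A$. When $|Z_a|$ is enlarged to $1$ we cross exactly the poles $Z_a=q^2Z_b$, $b>a$. They are distinct for generic values of the other variables. By antisymmetry,
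\[
I_a(\kappa,F)=I_{a-1}(\kappa,F)+\sum_{b>a}(-1)^{a+b-1}q^{\kappa_a-\kappa_b}
\CT_y\,y^{\kappa_a+\kappa_b}I_{a-1}(\kappa',\Res F),
\]
where $\kappa'$ omits the entries $a,b$. By \eqref{E:res}, each coefficient of $\Res F_r$ is a Laurent polynomial in $y$ whose coefficients are combinations of coefficients of $F_{r-2}$. So the step can be repeated, and each matching arises once.
\end{proof}

\begin{proposition}\label{P:lattice}
$A(z^k)$ preserves $\mathcal L$. If $\la$ is strict, then
\[
A(z^{k(\la)})\,s_{(\la^\flat)'}\equiv s_{\la'}\pmod{q\mathcal L}.
\]
\end{proposition}

\begin{proof}
The matrix entries of $A(z^k)$ lie in $\Z[[q]]$ by Lemma \ref{L:poles}. They are Laurent polynomials by Theorem \ref{T:wick} and induction on $r$. This proves the first claim.

Now put $q=0$. Every monomial is uniquely $z^\theta Z^\eta$ with $\theta_r$ and all $\theta_a-\theta_{a+1}$ in $\{0,1\}$. The monomial $z^\theta$ is invariant, so
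\begin{equation}\label{E:zero}
B(z^\theta Z^\eta)=z^\theta\sum_w\sgn(w)Z^{w\eta}.
\end{equation}
Let $\nu=(\la^\flat)'$ and $k=k(\la)$. By \eqref{E:flat}, $k$ is pure and $k+w_0\nu=\la$. The entries of $w_0(\nu+\delta)$ increase in steps of $1$ or $2$, so those of the corresponding $\eta$ increase in steps of $1$. Hence $\beta_r(s_\nu)=z^{w_0\nu-w_0\delta}$, and $z^k\bz^{r-1}\beta_r(s_\nu)=z^{\la+\delta}$.

The vector $\eta$ of $z^{\mu+\delta}$ is weakly decreasing for every partition $\mu$, and strictly decreasing for $\mu=\la$. By \eqref{E:zero}, the constant term of $\langle z^{\la+\delta},Bz^{\mu+\delta}\rangle$ is $1$ for $\mu=\la$ and $0$ otherwise.
\end{proof}

\section{The dual canonical basis}\label{S:basis}

Let $\Theta$ be a finite graph whose vertices $p$ carry positive integers $d_p$. Write $d(\Theta)=\sum d_p$, and let $e(\Theta)$ be the number of edges. Write $\Theta'\le\Theta$ if $\Theta'$ is an induced subgraph, and put
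\[
t(\Theta',\Theta)=q^{d(\Theta)-d(\Theta')}[2]^{e(\Theta)-e(\Theta')}.
\]

\begin{definition}
The bar-invariant Laurent polynomials $n(\Theta)$ are determined by $n(\emptyset)=1$ and
\begin{equation}\label{E:n}
P(\Theta):=\sum_{\Theta'\le\Theta}n(\Theta')\,t(\Theta',\Theta)\in q\Z[q]\qquad(\Theta\ne\emptyset).
\end{equation}
That is, if the terms with $\Theta'\neq\Theta$ add up to $\sum b_jq^j$, then $n(\Theta)=-b_0-\sum_{j<0}b_j(q^j+q^{-j})$.
\end{definition}

\begin{lemma}\label{L:dense}
$n(\Theta)=0$ unless every vertex $p$ has more than $d_p$ neighbors.
\end{lemma}

\begin{proof}
Suppose that $p$ has $j\le d_p$ neighbors. By induction the proper induced subgraphs containing $p$ do not contribute to \eqref{E:n}. So $P(\Theta)=n(\Theta)+q^{d_p}[2]^jP(\Theta\setminus p)$. The last term lies in $q\Z[q]$. Hence so does $n(\Theta)$, and being bar-invariant it is zero.
\end{proof}

Thus $n$ vanishes on nonempty forests, and $n=-1$ on a cycle with all $d_p=1$.

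Fix a strict partition $\la$. Let $k^1,\dots,k^h$ be the vectors $k(\la),k(\la^\flat),k(\la^{\flat\flat}),\dots$, ending with the last nonempty partition. They are pure and strictly decreasing. Introduce one variable $z_c$ for each entry of each $k^j$, and call $j$ its \emph{layer}. For a monomial $W=W_1\cdots W_h$, with $W_j$ pure in a specified subset of the variables of layer $j$, put
\[
\mathbf\Phi(W)=\Phi(W_1)\cdots\Phi(W_h)\,1,\qquad \mathbf A(W)=A(W_1)\cdots A(W_h)\,1,
\]
and extend linearly.

A \emph{diagram} $\Theta$ for $\la$ consists of a matching $M_j$ in each layer, together with a simple graph on the set of all matched pairs, in which edges may join only pairs of consecutive layers. Its vertices carry the numbers $d_p>0$ and $c_p$ of Section \ref{S:wick}. An induced subgraph is again a diagram. For pairs or unmatched variables $x,x'$, write $x\prec x'$ if $x'$ lies in the layer following that of $x$. With $p,p'$ running over the pairs and $c$ over the unmatched variables, define
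\begin{align*}
W_\Theta={}&\prod_j\sgn(M_j)\,z^{k^j\setminus M_j}\ \prod_py_p^{c_p}\
\prod_{c\prec p}\Bigl(1-\frac{Z_c}{y_p}\Bigr)\prod_{p\prec c}\Bigl(1-\frac{y_p}{Z_c}\Bigr)\\
&\times\prod_{\substack{p\prec p'\\ \text{joined}}}\Bigl(-\frac{y_p}{y_{p'}}\Bigr)
\prod_{\substack{p\prec p'\\ \text{not joined}}}\Bigl(1+\frac{y_p^2}{y_{p'}^2}\Bigr),\\
\Phi_\Theta={}&\CT_y\Bigl[\prod_{p\in M_1}E(y_p^{-1})\cdot\mathbf\Phi(W_\Theta)\Bigr].
\end{align*}
Here $\mathbf\Phi$ is taken in the unmatched variables. Note that $W_\Theta$ is a Laurent polynomial with integer coefficients. The empty diagram gives $\Phi_\emptyset=\Phi(z^{k^1})\cdots\Phi(z^{k^h})1$, the main term of \eqref{E:intro}.

\begin{theorem}\label{T:main}
For every strict partition $\la$,
\[
G(\la')=\sum_\Theta n(\Theta)\,\Phi_\Theta ,
\]
where $\Theta$ runs over the diagrams for $\la$. Together with \eqref{E:steinberg} this gives every element of the dual canonical basis.
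\end{theorem}

\begin{proof}
Define $A_\Theta$ like $\Phi_\Theta$, with $\mathbf A$ in place of $\mathbf\Phi$. We claim that
\begin{equation}\label{E:nested}
\Phi_{\Theta'}=\sum_{\Theta\ge\Theta'}t(\Theta',\Theta)\,A_\Theta .
\end{equation}

Take first $\Theta'=\emptyset$, and apply Theorem \ref{T:wick} to the layers $1,2,\dots,h$ in turn. A pair $p$ of layer $j$ produces $E(y_p^{-1})$ on the left and $\Gamma(y_p)$ on the right. If $j>1$, the former is absorbed by the operator $A$ of layer $j-1$, and by \eqref{E:absorb} it gives $\prod_{c\prec p}(1-Z_c/y_p)$. If $j=h$, the latter fixes $1$. Otherwise it is absorbed by the operator $\Phi$ of layer $j+1$, and gives a factor $1-y_p/Z_c$ for every variable of that layer.

When two of these variables are matched into a pair $p'$ at the next step, Theorem \ref{T:wick} replaces their squares by $qy_{p'}$ and $y_{p'}/q$. Their two factors become
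\[
\Bigl(1-\frac{y_p}{qy_{p'}}\Bigr)\Bigl(1-\frac{qy_p}{y_{p'}}\Bigr)
=\Bigl(1+\frac{y_p^2}{y_{p'}^2}\Bigr)+[2]\Bigl(-\frac{y_p}{y_{p'}}\Bigr).
\]
Expand these sums, and join $p$ to $p'$ when the second summand is chosen. The result is \eqref{E:nested}.

For general $\Theta'$ apply the same computation to the unmatched variables of $W_{\Theta'}$. The factors which link them to the pairs of $\Theta'$ produce the same quadratic expressions between old and new pairs. The signs of the matchings multiply. So we obtain each $\Theta\ge\Theta'$ once, with a factor $q^{d_p}$ for each new vertex and $[2]$ for each new edge. This proves \eqref{E:nested}.

Let $X=\sum n(\Theta)\Phi_\Theta$. It is bar-invariant by Proposition \ref{P:bar} and (F3). By \eqref{E:nested},
\[
X=A_\emptyset+\sum_{\Theta\ne\emptyset}P(\Theta)A_\Theta .
\]
The operators $E_k$ and $A(z^k)$ preserve $\mathcal L$, so $A_\Theta\in\mathcal L$. By \eqref{E:n} we get $X\equiv A_\emptyset$ modulo $q\mathcal L$. Proposition \ref{P:lattice}, applied $h$ times, gives $A_\emptyset\equiv s_{\la'}$. Hence $X=G(\la')$ by (F4).
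\end{proof}

\begin{cor}\label{C:three}
If $\la$ has at most three odd gaps, then $G(\la')=\Phi(z^{k^1})\cdots\Phi(z^{k^h})1$.
\end{cor}

\begin{proof}
Each layer after the first has at most three variables, hence at most one pair. In a nonempty diagram, a vertex of the first occupied layer therefore has at most one neighbor. Apply Lemma \ref{L:dense}.
\end{proof}

Let $L(\nu)$ be the simple module of highest weight $\nu$ for the complex $q$-Schur algebra with Hecke parameter $-1$. By \cite{VV} its character is $G(\nu)$ at $q=1$. There $E_k$ becomes multiplication by $e_k(x_1^2,x_2^2,\dots)$. The Schur functor sends the $L(\la')$, for strict $\la\vdash n$, to the simple $H_n(-1)$-modules $D^\la$. So $\dim D^\la$ is the coefficient of $x_1\cdots x_n$ in $\operatorname{ch}L(\la')$.

\begin{cor}
For $\la$ strict and $\mu$ arbitrary,
\[
\operatorname{ch}L(\la'+2\mu)=s_\mu(x_1^2,x_2^2,\dots)\sum_\Theta n(\Theta)\Phi_\Theta\big|_{q=1},
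\]
where $\Phi$ is given by \eqref{E:classical}. If all parts of $\la$ have the same parity, then
\[
\operatorname{ch}L(\la')=\tQ_\la,\qquad
\dim D^\la=\frac{n!}{\la_1!\cdots\la_r!}\prod_{a<b}\frac{\la_a-\la_b}{\la_a+\la_b}.
\]
\end{cor}

\begin{proof}
The first formula is Theorem \ref{T:main} with \eqref{E:steinberg}. In the special case $k(\la)=\la$ and $\la^\flat=\emptyset$, so Corollary \ref{C:three} gives $\tQ_\la$. The coefficient of $x_1\cdots x_n$ is $n!$ times the image under $e_j\mapsto1/j!$. Schur's function $Q_\la$ is the same polynomial in the $q_j$ as $\tQ_\la$ is in the $e_j$. So the result is Schur's formula for the number of standard shifted tableaux \cite[III.8]{M}.
\end{proof}

\begin{example}
For $\la=(4,2,1)$ and $(4,3,1)$ we have $k(\la)=(4,2,0)$, with $\la^\flat=(1)$ and $(2)$ respectively. Hence
\begin{align*}
\operatorname{ch}L((421)')&=\tQ_{421}+\tQ_{43}+\tQ_{52},&\dim D^{(421)}&=7+5+9=21,\\
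\operatorname{ch}L((431)')&=\tQ_{431}+\tQ_{521}+\tQ_{53},&\dim D^{(431)}&=12+16+14=42 .
\end{align*}
For generic $q$ one finds
\[
\Delta_q\beta_3(1)=z_2z_3^2-qz_1z_3^2-qz_2^2z_3+q^3z_1z_2^2+q^3z_1^2z_3-q^4z_1^2z_2,
\]
and therefore
\[
G((531)')=s_{(531)'}-qs_{(54)'}-qs_{(621)'}+q^2s_{(711)'}-q^3s_{(9)'} .
\]
\end{example}

\begin{example}
The corrections cannot be omitted. For $\la=(19,16,12,9,5,4,2,1)$ we have
\[
k^1=(19,15,11,7,3,1,-1,-3),\qquad k^2=(7,5,3,1).
\]
Lemma \ref{L:dense} leaves one nonempty diagram. It is the $4$-cycle on the pairs of entries $(3,1),(-1,-3)$ of $k^1$ and $(7,5),(3,1)$ of $k^2$. It has $n(\Theta)=-1$ and $\Phi_\Theta=E_4\Phi(z^{(21,17,13,9)})1$. Thus
\[
G(\la')=\Phi(z^{k^1})\Phi(z^{k^2})1-G\bigl((21,17,13,9,4,4)'\bigr).
\]
\end{example}

\section{The homogeneous picture}\label{S:boson}

We recall the realization of $V(\Lambda_0)$ on $\bigoplus_m\Lambda_Ke^{m\alpha}$ in the normalization of \cite{J2}. Use plethystic notation, with $\Omega[X]=\sum_j h_j[X]$. Then
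\begin{align*}
X^+(z)\,\phi[X]e^{m\alpha}&=z^{2m}\,\Omega[(q+q^{-1})zX]\,\phi[X-1/(qz)]\,e^{(m+1)\alpha},\\
X^-(z)\,\phi[X]e^{m\alpha}&=z^{-2m}\,\Omega[-(1+q^2)zX]\,\phi[X+1/z]\,e^{(m-1)\alpha}.
\end{align*}
Write $X^\pm(z)=\sum X_j^\pm z^{-j-1}$. On $\Lambda_Ke^{m\alpha}$ one has $f_1=X_0^-$ and $f_0=q^{2m+2}X_{-1}^+$.

Let $\sigma\in\F$ be a combination of $s_\nu$ with $|\nu|=n$ and $m(\nu)=m$. Take $r=2N$ with $N\ge n$, and put $n_0=N+m$, $n_1=N-m$. Then $\beta_r(\sigma)$ has type $n_1$. Write its coefficient of $z_{n_0+1}\cdots z_r$ as
\[
\frac{\phi_\sigma(X;Y)}{\prod_{x\in X,\,y\in Y}(y-q^2x)},\qquad X=(Z_1,\dots,Z_{n_0}),\quad Y=(Z_{n_0+1},\dots,Z_r).
\]
By invariance it is symmetric in $X$ and in $Y$. So $\phi_\sigma$ is a polynomial by Lemma \ref{L:poles}. Its degree is $(n-m(2m-1))/2\le\min(n_0,n_1)$. We may therefore regard it as a symmetric function in two infinite alphabets.

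\begin{theorem}\label{T:boson}
The constant $\phi_1$ is nonzero, and the homomorphism $\F\to V(\Lambda_0)$ with $1\mapsto1$ is
\[
\mathcal B(\sigma)=(-q)^{m(m+1)/2-Nm}\,q^{n+m}\,\frac{\phi_\sigma[X;-X]}{\phi_1}\,e^{m\alpha}.
\]
In particular, applying $\mathcal B$ to Theorem \ref{T:main} gives the dual canonical basis in the homogeneous realization.
\end{theorem}

\begin{proof}
Let $h=\sum h_Iz_I$ be invariant of type $n_1$, and let $h^\circ$ be its coefficient of $z_{n_0+1}\cdots z_r$. If $a\notin I$ and $a+1\in I$, the equation $S_ah=h$ gives
\begin{equation}\label{E:exchange}
h_{\tau_aI}=\frac{(Z_a-q^2Z_{a+1})\,\tau_ah_I-(1-q^2)Z_{a+1}\,h_I}{q(Z_a-Z_{a+1})}.
\end{equation}
So all $h_I$ are fixed $K(Z)$-linear combinations of the $\binom r{n_1}$ conjugates of $h^\circ$ under $\mathfrak S_r$. In particular $\phi_1\ne0$. By Lemma \ref{L:action} no $K(Z)$-linear relation among these conjugates holds for all $h$.

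Define $\phi_h$ from $h^\circ$ as above. We claim that
\begin{align*}
\phi_{\xi_0h}(X;Y)&=q^{n_0-1-2n_1}\sum_{t\in Y}\frac{\prod_{x\in X}(t-q^2x)}{\prod_{y\in Y\setminus t}(y-t)}\,\phi_h(X+t;Y-t),\\
\phi_{\xi_1h}(X;Y)&=q^{-n_0}\sum_{t\in X}\frac{t\prod_{y\in Y}(y-q^2t)}{\prod_{x\in X\setminus t}(t-x)}\,\phi_h(X-t;Y+t).
\end{align*}
Indeed, with $J=\{n_0,\dots,r\}$ we have $(\xi_0h)^\circ=\sum_{c\in J}q^{2n_0-1-c}h_{J\setminus c}$. By \eqref{E:exchange}, $h_{J\setminus c}$ is a combination of the $h^\circ(X+Z_b;Y-Z_b)$ with $n_0\le b\le c$. The term $b=r$ occurs only for $c=r$, with coefficient
\[
\prod_{n_0\le a<r}\frac{Z_a-q^2Z_r}{q(Z_a-Z_r)}.
\]
This gives the summand $t=Z_r$ of the first formula. The other summands follow from the symmetry in $Y$ and the independence just noted. For the second formula use
\[
(\xi_1h)^\circ=\sum_{c\le n_0+1}q^{1-c}Z_c\,h_{\{c,\,n_0+2,\dots,r\}}.
\]
Here the term $t=Z_1$ occurs only for $c=1$, and the same argument applies.

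Each sum is the coefficient of $t^{-1}$ in the expansion of a rational function at $t=\infty$. Writing $[t^{-1}]$ for this coefficient, we get
\begin{align*}
\phi_{\xi_0h}&=(-1)^{n_1}q^{n_0-1-2n_1}\,[t^{-1}]\ t^{2m-2}\,\Omega[(Y-q^2X)/t]\,\phi_h[X+t;Y-t],\\
\phi_{\xi_1h}&=q^{-n_0}(-q^2)^{n_1-1}\,[t^{-1}]\ t^{-2m-1}\,\Omega[(X-q^{-2}Y)/t]\,\phi_h[X-t;Y+t].
\end{align*}
Put $Y=-X$, with $t=1/z$ in the first line and $t=1/(qz)$ in the second. By (F1), the map $\sigma\mapsto\phi_\sigma[X;-X]e^{m\alpha}$ turns $f_1$ and $f_0$, in degrees below $N$, into
\[
(-q)^{m-N}X_0^-\qquad\text{and}\qquad(-q)^{N-m-1}q^{-2}\cdot q^{2m+2}X_{-1}^+ .
\]
The scalar in the definition of $\mathcal B$ removes the extra factors, so $\mathcal B$ commutes with $f_0$ and $f_1$. It fixes $1$. It kills the image of $E_k$ for $k>0$, since $E_k$ multiplies $\phi_\sigma$ by $e_k[X+Y]$. By (F2) these properties characterize the homomorphism in degrees at most $N$.
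\end{proof}

\begin{example}
For the smallest partitions we obtain
\[
\mathcal B(s_1)=q^2e^\alpha,\quad \mathcal B(s_2)=-q^4s_1,\quad
\mathcal B(s_{11})=-q^3s_1,\quad \mathcal B(s_{21})=-q^3e^{-\alpha}.
\]
In $\F$ we have $f_1f_0\cdot1=s_2+q^{-1}s_{11}$ and $f_1^{(2)}f_0\cdot1=s_{21}$. Their images are $-q^2(1+q^2)s_1$ and $-q^3e^{-\alpha}$, in agreement with the table in \cite[\S4]{J2}.
\end{example}

\end{document}
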